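# Extended modes do not fix the law of thermalization: bounds beyond every power law for $\phi^4$ lattices in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly nonlinear lattices have been sorted into two thermalization classes by the eigenmodes of their harmonic part. Extended modes are expected to give $T_{\rm eq}\propto g^{-2}$, where $g$ is the nonlinear strength, and localized modes to give exponents that grow as $g\to0$. We prove that this criterion fails for pinned lattices in the thermodynamic limit, in every dimension. Arbitrarily weak periodic modulations of the ordered $\phi^4$ lattice, which leave all modes Bloch waves, produce arbitrarily large exponents. A generic limit-periodic modulation has no localized mode, yet it freezes the entire energy spectrum for longer than every power of $1/g$. The bounds hold both for equilibrium correlations and for explicit ensembles far from equipartition. They follow from a criterion that ignores the shape of the modes: if the harmonic spectrum has box dimension $D$, then for almost every pinning the exponent is at least of order $1/D$. Even the unmodulated chain used to illustrate the first class can keep 99% of its energy in the lowest 10% of its modes up to times $g^{-8/3+\epsilon}$.

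## 1 Introduction

The Fermi–Pasta–Ulam–Tsingou (FPUT) problem asks how long a weakly nonlinear lattice needs to share its energy among its normal modes [1]. For statistical mechanics, the answer matters in the thermodynamic limit, taken before the nonlinear strength $g$ tends to zero.

One line of research bounds this time from below by constructing adiabatic invariants under the Gibbs measure; see the survey [2]. Such invariants are known for FPUT chains [3,4], for weakly coupled Klein–Gordon chains [5,6], and for the optical branch of a diatomic chain [7]. Huveneers and Lukkarinen [8] showed that a narrow phonon band makes the total phonon number invariant up to a finite order in $g$. They also gave a nonrigorous theory of its relaxation out of equilibrium.

A second line uses the phonon Boltzmann equation, whose natural time scale is $g^{-2}$ [9]. Fu et al. [10], following Lin et al. [11], combined this description with simulations into a classification. If the harmonic system has extended modes, the proposed law is

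$$T_{\rm eq}\propto g^{-2}.\tag{1}$$

If all modes are localized, the exponent is observed to grow as $2,4,6,\dots$ when $g$ decreases, and its asymptotic behavior is left open. For a chain with random on-site frequencies, De Roeck, Huveneers and Prośniak [12] proved that decorrelation is slower than every power law. For a fixed harmonic part, all superpolynomial bounds known to us rely on localized modes.

Here we show that localization is not needed for such bounds, and that extended modes do not imply Eq. (1). There are three results.

1. If the frequencies split into packets whose phonon numbers are unchanged by resonances of at most $2n$ waves, then ensembles far from equipartition persist up to $g^{-2n/(d+2)+\epsilon}$ in dimension $d$. Equilibrium correlations persist up to $g^{-n+\epsilon}$ (Theorem 1).
2. If the spectrum has lower box dimension $D<1/(2n)$, this holds for arbitrarily fine packets and almost every pinning (Theorem 2).
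3. Among limit-periodic modulations of the ordered $\phi^4$ lattice, each fixed exponent is exceeded on an open dense set, which contains Bloch lattices. Generically all exponents are exceeded, with no localized mode (Theorem 3).

The closest earlier work is Ref. [8]. Our Lemma 1 extends its dressed phonon number to several packets and to lattices without translation symmetry, and the equilibrium bound then follows as in [3–7]. The new parts are the far-from-equilibrium bound, the dimension criterion, and their consequences for the classification. Removing resonances by varying the pinning is a device from Hamiltonian PDEs [13]. The thin spectra come from Avila [14] and from Damanik, Fillman and Wang [15].

Section 2 sets up the perturbation theory. Section 3 proves the persistence bounds and applies them to the ordered chain. Section 4 treats the thermalization classes, and Section 5 discusses the scope of the results.

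## 2 Perturbation theory analysis

### 2.1 General formulation

Let $A$ be a real symmetric matrix on $\mathbb Z^d$ with bounded entries and finite range $\rho$, satisfying $A\ge a>0$. For bounded weights $w_j\ge0$ and $0<g\le1$, set

$$H=H_0+gV,\qquad H_0=\frac12\sum_jp_j^2+\frac12\sum_{i,j}A_{ij}x_ix_j,\qquad V=\frac14\sum_jw_jx_j^4.\tag{2}$$

The $\phi^4$ lattice of Ref. [10], with masses $M=\mathrm{diag}(m_j)$ and pinning $b$, corresponds to $A=M^{-1/2}(b-\Delta)M^{-1/2}$ and $w_j=m_j^{-2}$. The energy density is scaled to order one.

We work on a cube $\Lambda$ with fixed boundary conditions. For a function $P$ of $z=(x,p)$, the symbol $P_\Lambda$ means that $z$ is set to zero outside $\Lambda$. For a matrix, the subscript denotes restriction to $\Lambda$. The dynamics is generated by $H_\Lambda$. The symbol $\limsup_\Lambda$ refers to the side length tending to infinity at fixed $g$. Positive constants $C,c,\eta$ may change from line to line, but never depend on $g$, $t$ or $\Lambda$.

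Let $\Omega=A^{1/2}$, let $S$ be its spectrum, and let $I=[\min S,\max S]$. The normal modes of $A_\Lambda$ have frequencies $\omega_k\in I$ and harmonic energies $E_k$. For continuous $f$ on $I$, the packet energy is

$$\mathcal E_f=\sum_kf(\omega_k)E_k .$$

Boundary effects are controlled by the Hilbert–Schmidt estimate

$$\big\|f(\Omega)_\Lambda-f(A_\Lambda^{1/2})\big\|_{\rm HS}^2=o(|\Lambda|).\tag{3}$$

If $f$ is a polynomial in $\omega^2$, the two matrices agree outside a boundary layer. The general case follows by uniform approximation.

**Definition.** Split $S$ into finitely many disjoint compact sets $S_\alpha$, called packets. The partition is *$n$-nonresonant* if, for all even $m\le2n$, signs $\sigma_i=\pm1$ and frequencies $\omega_i\in S$,

$$\sum_{i=1}^m\sigma_i\omega_i=0\quad\Longrightarrow\quad c_\alpha:=\sum_{i:\,\omega_i\in S_\alpha}\sigma_i=0\ \text{ for every }\alpha.\tag{4}$$

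A continuous function $u$ on $I$ is *admissible* if it is constant on each packet.

Condition (4) allows resonances, provided they preserve the phonon number of every packet. It makes no reference to the eigenvectors.

### 2.2 Dressed phonon numbers

Let $\mathcal P_m$ be the space of formal homogeneous polynomials of degree $m$ in $z$ whose coefficients obey an exponential bound $Ce^{-\eta\,\mathrm{diam}X}$. Here $X$ is the set of sites in the monomial. Poisson brackets map $\mathcal P_m\times\mathcal P_{m'}$ into $\mathcal P_{m+m'-2}$. Applying an exponentially decaying matrix to one index of the coefficients preserves $\mathcal P_m$.

For admissible $u$, define

$$N^{(0)}=\tfrac12\,x\cdot\Omega u(\Omega)x+\tfrac12\,p\cdot\Omega^{-1}u(\Omega)p .$$

**Lemma 1.** *Let the partition be $n$-nonresonant, with $n\ge2$. Then $N^{(0)}\in\mathcal P_2$, and there are real $N^{(k)}\in\mathcal P_{2k+2}$ such that $\tilde N=\sum_{k=0}^{n-1}g^kN^{(k)}$ satisfies*

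$$\{\tilde N_\Lambda,H_\Lambda\}=g^nJ_\Lambda+B,\qquad J\in\mathcal P_{2n+2}.\tag{5}$$

*The boundary term $B$ is a polynomial of degree at most $2n$, with coefficients bounded by $Ce^{-\eta\,\mathrm{diam}X-\eta\,\mathrm{dist}(X,\Lambda^c)}$.*

*Proof.* By the Combes–Thomas estimate [16], the entries of $(A-\zeta)^{-1}$ decay exponentially, uniformly for $\zeta$ in compact subsets of the resolvent set. Cauchy's formula gives exponential decay for every function of $A$ analytic near its spectrum. This includes the powers of $\Omega$ and the spectral projections $\Pi_\alpha$ of the packets. In particular $N^{(0)}\in\mathcal P_2$.

Put $a^\pm=(\Omega^{1/2}x\mp i\Omega^{-1/2}p)/\sqrt2$ and $N_\alpha=a^+\cdot\Pi_\alpha a^-$. Then $N^{(0)}$ is a linear combination of the $N_\alpha$. Every $P\in\mathcal P_m$ splits into finitely many components, in which the $i$th factor is $\Pi_{\alpha_i}a^{\sigma_i}$. On such a component,

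$$\{P,N_\alpha\}=ic_\alpha P,\qquad \{P,H_0\}=i\sum_{l=1}^m\sigma_l\Omega_lP,$$

where $\Omega_l$ acts on the $l$th index. Call the component *charged* if some $c_\alpha\ne0$.

For a charged component of even degree $m\le2n$, condition (4) says that $\sum_l\sigma_l\omega_l$ has no zero on the compact set $S_{\alpha_1}\times\dots\times S_{\alpha_m}$. Its reciprocal is therefore analytic in the variables $\omega_l^2$ on a product of complex neighborhoods. Cauchy's formula, with one resolvent for each index, shows that $\{\cdot,H_0\}$ can be inverted on this component within $\mathcal P_m$. The inversion respects complex conjugation.

Now take $\chi=\sum_{k=1}^{n-1}g^k\chi_k$ with $\chi_k\in\mathcal P_{2k+2}$, and work with formal series in $g$. The coefficient of $g^k$ in $e^{\{\cdot,\chi\}}H$ is $\{H_0,\chi_k\}$ plus an element of $\mathcal P_{2k+2}$ determined by $\chi_1,\dots,\chi_{k-1}$. Choose $\chi_k$ to cancel its charged part. Then $e^{\{\cdot,\chi\}}H$ commutes with $N^{(0)}$ up to $O(g^n)$.

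Let $\tilde N$ be the truncation of $e^{-\{\cdot,\chi\}}N^{(0)}$ at order $n-1$. Since Lie series preserve brackets, $\{\tilde N,H\}=O(g^n)$. Comparing powers of $g$ gives $\{\tilde N,H\}=g^nJ$, with $J=\{N^{(n-1)},V\}$.

Restriction to $\Lambda$ produces the additional term

$$B=\sum_{j\notin\Lambda}\big(\partial_{p_j}\tilde N\;\partial_{x_j}H\big)_\Lambda .$$

Only sites $j$ within distance $\rho$ of $\Lambda$ contribute, which gives the stated bound. ∎

### 2.3 Static estimates

Consider a probability density proportional to $e^{-\Phi}$, where $\Phi$ is even and $\nabla^2\Phi\ge c$. Write $\langle\cdot\rangle$ and $\|\cdot\|_q$ for its mean and its $L^q$ norms. The Poincaré inequality of Brascamp and Lieb [17] gives

$$\|F-\langle F\rangle\|_q\le C_q\big\||\nabla F|\big\|_q,\qquad q=2,4,8,\dots\tag{6}$$

The cases $q>2$ follow inductively by applying the case $q=2$ to $|F-\langle F\rangle|^{q/2}$. In particular, all moments of each coordinate are bounded uniformly in $\Lambda$.

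Suppose also that the entries of $\nabla^2\Phi$ decay exponentially, uniformly in $z$. Fix a site $i$, and let $\Gamma$ multiply the coordinates at site $j$ by $e^{\eta|j-i|}$. For small $\eta$, the symmetric part of $\Gamma(\nabla^2\Phi)\Gamma^{-1}$ is at least $c/2$. The Helffer–Sjöstrand representation [18] then gives

$$|\mathrm{Cov}(F,G)|\le\frac2c\,\|\Gamma\nabla F\|_2\,\|\Gamma^{-1}\nabla G\|_2 .\tag{7}$$

To see this, let $\mathcal A=-\Delta_z+\nabla\Phi\cdot\nabla\ge0$, solve $\mathcal Ah=F-\langle F\rangle$, and put $v=\nabla h$. Then $\mathrm{Cov}(F,G)=\langle v\cdot\nabla G\rangle$ and $(\mathcal A+\nabla^2\Phi)v=\nabla F$. Pairing the last equation with $\Gamma^2v$ yields $\frac c2\|\Gamma v\|_2\le\|\Gamma\nabla F\|_2$, which proves (7).

## 3 Persistence of energy packets in the thermodynamic limit

**Theorem 1.** *Suppose that $S$ has an $n$-nonresonant partition, with $n\ge2$, and let $u$ be admissible.*

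*(a) Let $f=u/\omega$. Under the Gibbs measure proportional to $e^{-H_\Lambda}$, for every $\tau\ge0$,*

$$\limsup_\Lambda\ \sup_{|t|\le\tau}\frac1{|\Lambda|}\Big\langle\big(\mathcal E_f(t)-\mathcal E_f(0)\big)^2\Big\rangle\le C(g+g^n\tau)^2.\tag{8}$$

*(b) Let $\beta\in\mathbb R$ satisfy $\beta\omega+u(\omega)>0$ on $I$, and put $\Theta(\omega)=\omega/(\beta\omega+u(\omega))$. For small $g$, define the initial ensemble $\nu$ by Eq. (10) below. Then for every $0<\gamma<2n/(d+2)$ and every continuous $f$,*

$$\lim_{g\to0}\ \limsup_\Lambda\ \sup_{|t|\le g^{-\gamma}}\frac1{|\Lambda|}\Big|\langle\mathcal E_f(t)\rangle_\nu-\sum_kf(\omega_k)\Theta(\omega_k)\Big|=0.\tag{9}$$

Equation (9) says that the coarse-grained energy per mode keeps the profile $\Theta$. Equipartition corresponds to a constant profile. We therefore write $T_{\rm eq}\gg g^{-\gamma}$ when (9) holds for a nonconstant profile.

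Part (a) also describes a real obstruction to relaxation. The momenta are independent Gaussians, so

$$\mathrm{Var}(\mathcal E_f-sH_\Lambda)\ge\tfrac12\sum_k(f(\omega_k)-s)^2\quad\text{for every real }s .$$

Thus the packet has extensive fluctuations beyond those of the total energy, and (8) shows that they remain correlated for $t\ll g^{-n}$.

### 3.1 Equilibrium correlations

The function $H_\Lambda$ is even and uniformly convex. By (6), $\mathrm{Var}\,P_\Lambda\le C|\Lambda|$ for each fixed $P\in\mathcal P_m$, and $\mathrm{Var}\,B\le C|\partial\Lambda|$. The Gibbs measure is invariant, so the right side of (5) has mean zero, and

$$\|\tilde N_\Lambda(t)-\tilde N_\Lambda(0)\|_2\le C|t|\big(g^n|\Lambda|^{1/2}+|\partial\Lambda|^{1/2}\big).$$

Applying (6) twice shows that the variance of a quadratic form is at most $C$ times its squared Hilbert–Schmidt norm. Together with (3), this bounds the standard deviation of $\tilde N_\Lambda-\mathcal E_f$ by $(Cg+o(1))|\Lambda|^{1/2}$, at every time. This proves (a). ∎

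### 3.2 Ensembles far from equipartition

The initial ensemble is no longer invariant, so moment bounds at later times must be proved. We first obtain them for a truncated dynamics with a linear light cone, and then remove the truncation. The argument adapts the idea of transporting a measure built from a modified invariant [19], together with the local energy estimates used for infinite lattices [20].

Throughout, $\tau=g^{-\gamma}$ and

$$\theta=g^n\tau^{1+d/2},$$

which is a positive power of $g$. A site is called *interior* if its distance from $\Lambda^c$ exceeds a sufficiently large number that depends on $g$ but not on $\Lambda$. The fraction of other sites vanishes in the thermodynamic limit.

**Step 1: the ensemble.** Let $\ell=g^{-1/4}$ and $\psi(s)=\ell\psi_0(s/\ell)$. Here $\psi_0$ is smooth and odd, equals $s$ on $[-1,1]$, and is constant for $s\ge2$. For a polynomial $P$, let $\bar P$ be $P_\Lambda$ with $\psi$ applied to every coordinate. Define

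$$\bar H=H_{0,\Lambda}+g\bar V,\qquad \Phi=\beta\bar H+N^{(0)}_\Lambda+\sum_{k=1}^{n-1}g^k\bar N^{(k)},\qquad d\nu\propto e^{-\Phi}dz.\tag{10}$$

Write $\Phi=\frac12z\cdot Qz+\mathcal R$, where $Q$ is the restriction to $\Lambda$ of

$$\mathrm{diag}\big(\Omega^2/\Theta(\Omega),\ 1/\Theta(\Omega)\big).$$

This matrix is uniformly positive and decays exponentially. Since $g^k\ell^{2k}=g^{k/2}$, the entries of $\nabla^2\mathcal R$ are bounded by $Cg^{1/2}e^{-\eta|i-j|}$. Hence (6) and (7) hold for $\nu$ when $g$ is small.

Let $z(t)$ and $\bar z(t)$ be the solutions generated by $H_\Lambda$ and $\bar H$ from the same initial point.

**Step 2: a rough bound.** Fix a site $i$ and put $\kappa_j=e^{-|j-i|/\tau}$. For either dynamics, let $U_j\ge0$ be the anharmonic potential at site $j$, and set

$$W=\sum_j\kappa_j\Big(\frac{p_j^2}2+U_j(x_j)\Big)+\frac12\sum_{j,l}\sqrt{\kappa_j\kappa_l}\,A_{jl}x_jx_l .$$

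Since $A\ge a$, we have $W\ge c\sum_j\kappa_j|z_j|^2$. Moreover,

$$\dot W=\sum_{j,l}\big(\sqrt{\kappa_j\kappa_l}-\kappa_j\big)p_jA_{jl}x_l,\qquad |\dot W|\le CW/\tau .$$

The initial moments give $\|W(0)\|_q\le C_q\tau^d$. Therefore, at every site,

$$\Big\|\sup_{|t|\le\tau}\big(|z_i(t)|+|\bar z_i(t)|\big)\Big\|_q\le C_q\tau^{d/2}.\tag{11}$$

**Step 3: the failure of invariance.** Put $Y=\{\Phi,\bar H\}$. We claim that $Y=\sum_XY_X$, where $X$ runs over sets of at most $2n+2$ sites, $Y_X$ depends only on the coordinates in $X$, and

$$\big\||\nabla Y_X|\big\|_q\le C_q\,e^{-\eta\,\mathrm{diam}X}\big(g^n+e^{-\eta\,\mathrm{dist}(X,\Lambda^c)}\big).\tag{12}$$

By Lemma 1, the untruncated bracket $\{\tilde N_\Lambda,H_\Lambda\}$ has this form. To compare it with $Y$, note that $\beta\bar H$ does not contribute to $Y$, and expand both brackets in the monomials of $\tilde N$ and $H$.

Corresponding terms coincide when all their arguments have modulus less than $\ell$. Their gradients are bounded by $e^{-\eta\,\mathrm{diam}X}$ times a polynomial in the absolute values of these arguments, independent of $g$. All initial moments are bounded, so a given coordinate exceeds $\ell$ with probability $O(g^K)$ for every $K$. Hölder's inequality now proves (12).

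**Step 4: local stationarity of the truncated dynamics.** Let $F$ be a fixed polynomial in the coordinates near an interior site $i$, and write $F_t=F(\bar z(t))$. Integration by parts gives $\langle Y\rangle=0$ and

$$\frac d{dt}\langle F_t\rangle=\langle\{F_t,\bar H\}\rangle=\mathrm{Cov}(F_t,Y).\tag{13}$$

Split $Y=Y_{\rm near}+Y_{\rm far}$ according to whether $X$ meets the ball of radius $R=C_1\tau$ around $i$.

Since $i$ is interior, (12) gives $\|\partial_jY_{\rm near}\|_q\le C_qg^n$, with additional exponential decay when $j$ lies outside the ball. Summing the squares over $j$ and using (6), we obtain

$$\|Y_{\rm near}-\langle Y_{\rm near}\rangle\|_q\le C_qg^n\tau^{d/2}.$$

The function $Y_{\rm far}$ does not depend on the coordinates in the ball, so $\|\Gamma^{-1}\nabla Y_{\rm far}\|_2\le Ce^{-\eta R/2}$. The variational equation of $\bar H$ has finite range and uniformly bounded coefficients, because $g\ell^2\le1$. Gronwall's inequality in the weighted norm, together with (11), gives $\|\Gamma\nabla F_t\|_2\le Ce^{C\tau}$ for $|t|\le\tau$. For large $C_1$, inequality (7) then bounds the far contribution to (13) by $Ce^{-\tau}$.

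With $1/q+1/q'=1$, we conclude that

$$\Big|\frac d{dt}\langle F_t\rangle\Big|\le C_q\frac\theta\tau\,\|F_t\|_{q'}+Ce^{-\tau},\qquad |t|\le\tau.\tag{14}$$

First take $F=|z_i|^{2k}$. Interpolation and (11) give

$$\|F_t\|_{q'}\le\|F_t\|_1^{1-2/q}\|F_t\|_2^{2/q}\le C\big(1+\langle F_t\rangle\big)\tau^{2kd/q}.$$

Choose $q$, independently of $g$, so large that $\theta\tau^{2kd/q}\le1$. Gronwall's inequality applied to (14) yields

$$\sup_{|t|\le\tau}\|\bar z_i(t)\|_{2k}\le C_k\quad\text{for every }k\text{ and every interior site }i.\tag{15}$$

Now return to (14) with $q=2$ and general $F$. Using (15), we find

$$\sup_{|t|\le\tau}|\langle F_t\rangle-\langle F\rangle|\le C\theta.\tag{16}$$

**Step 5: removal of the truncation.** Let $R'=\tau^{2d+2}$, and take $i$ such that all sites within distance $R'$ are interior. Let $\mathcal G$ be the event that, for all these sites $j$ and all $|t|\le\tau$,

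$$|\bar x_j(t)|\le\ell,\qquad |z_j(t)|+|\bar z_j(t)|\le\tau^d .$$

On a unit time interval starting at $s$, we have $\sup|\bar x_j|\le|\bar x_j(s)|+\int|\bar p_j|$. The number of sites and intervals is polynomial in $1/g$. Thus (11), (15) and Markov's inequality give $\nu(\mathcal G^c)=O(g^K)$ for every $K$.

On $\mathcal G$, both trajectories satisfy the true equations of motion in the ball. Put $\delta_r(t)=\max_{|j-i|\le r}|z_j(t)-\bar z_j(t)|$. For $t\ge0$ and $r+\rho\le R'$,

$$\delta_r(t)\le C\tau^{2d}\int_0^t\delta_{r+\rho}(s)\,ds,$$

and similarly for negative times. Iterating $m=\lfloor R'/\rho\rfloor$ times, with $\rho\ge1$, gives

$$\delta_0(t)\le\tau^d\,\frac{(C\tau^{2d+1})^m}{m!}\le e^{-\tau}$$

for small $g$. On $\mathcal G^c$ we use (11) and Hölder's inequality. Hence $\|z_i(t)-\bar z_i(t)\|_2=O(g^K)$ for every $K$. By (15), the estimate (16) therefore holds for the true dynamics whenever $F$ is quadratic.

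**Step 6: the mode energies.** Suppose first that $f$ is a polynomial in $\omega^2$. Then $\mathcal E_f$ is a quadratic form of finite range. Its interior terms change by $O(\theta)$ each. By (11), the remaining terms contribute $o(|\Lambda|)$ at fixed $g$. Consequently,

$$\lim_{g\to0}\limsup_\Lambda\sup_{|t|\le\tau}\frac1{|\Lambda|}\big|\langle\mathcal E_f(t)\rangle-\langle\mathcal E_f(0)\rangle\big|=0 .$$

This extends to continuous $f$ by uniform approximation. Indeed, $|\mathcal E_f|\le\|f\|_\infty H_\Lambda$, and $H_\Lambda$ is conserved and has mean at most $C|\Lambda|$.

It remains to identify the initial value. Let $G=\langle z\otimes z\rangle$. Integration by parts gives

$$GQ=1-\langle z\otimes\nabla\mathcal R\rangle .$$

By (6) and the bound on $\nabla^2\mathcal R$, the last matrix has operator norm $O(g^{1/2})$. Hence $G=Q^{-1}+O(g^{1/2})$. By (3), we may replace $\Omega$ by $A_\Lambda^{1/2}$ in $Q$, at a cost $o(|\Lambda|)$ in $\langle\mathcal E_f\rangle$. In the resulting Gaussian ensemble, $\langle E_k\rangle=\Theta(\omega_k)$. This proves (b). ∎

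### 3.3 The ordered $\phi^4$ chain

Take the whole spectrum as a single packet. A resonance of an even number $m\le2n$ of waves that changes the phonon number has at most $n-1$ waves on one side, and at least two more on the other. It is impossible if

$$\frac{\max S}{\min S}<\frac{n+1}{n-1}.$$

The example with fully extended modes in Ref. [10] has $d=1$, $b=3$ and equal masses. Here $S=[\sqrt3,\sqrt7]$ and $\sqrt{7/3}<5/3$, so we can take $n=4$.

Choose $u=-\beta\mu$ with $\beta>0$ and $\mu<\sqrt3$. The profile is

$$\Theta=\frac{\omega}{\beta(\omega-\mu)},\qquad \omega(k)^2=5-2\cos k,$$

and $\beta$ can be chosen to make the energy density one. As $\mu\uparrow\sqrt3$, the integral of $\omega/(\omega-\mu)$ diverges at $k=0$ and stays bounded away from that point. A fixed $\mu$ close to $\sqrt3$ therefore places more than 99% of the energy in the lowest 10% of the modes. By Theorem 1(b), it stays there, and

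$$T_{\rm eq}\gg g^{-\gamma}\quad\text{for every }\gamma<8/3.\tag{17}$$

Thus Eq. (1) fails as an asymptotic law for this example. Connectivity of the four-wave network does not suffice, because every link in that network conserves the phonon number.

The same exponent holds for arbitrary masses in $[1-\delta m,1+\delta m]$ with $\delta m<2/23$. In that case $(\max S/\min S)^2\le\frac73\cdot\frac{1+\delta m}{1-\delta m}<\frac{25}9$, whether the modes are extended or localized.

## 4 Thermalization classes

A single packet gives one extra invariant and a fixed exponent. Fine partitions give much more, since they freeze the whole energy spectrum.

Suppose that an $n$-nonresonant partition has packets of diameter less than $\epsilon$, and let $h$ be continuous on $I$. There is an admissible $u$ with $\|u-h\|_\infty$ bounded by the modulus of continuity of $h$ at scale $\epsilon$. To construct it, choose a value of $h$ on each packet, and extend $u-h$ continuously from $S$ to $I$ without increasing its norm. Theorem 1 then has two consequences.

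- **Every packet energy is nearly conserved.** Take $h=\omega f$ for any continuous $f$. Under the Gibbs measure, $\mathrm{Var}\,\mathcal E_{f-u/\omega}\le C\|f-u/\omega\|_\infty^2|\Lambda|$, where $C$ depends only on $a$ and $\|A\|$. So for $\tau=g^{-\gamma}$ with $\gamma<n$, the left side of (8) has a limit superior, as $g\to0$, that vanishes with $\epsilon$.
- **Every profile nearly persists.** Take $h=\omega/\Theta_0$ and $\beta=0$, for any continuous $\Theta_0>0$. Then (9) holds for a profile $\Theta$ that tends uniformly to $\Theta_0$ as $\epsilon\to0$.

We call a lattice *frozen to order $n$* if it has $n$-nonresonant partitions with arbitrarily small packets. For such a lattice, both errors can be made as small as we wish. If this holds for every $n$, there is not even partial relaxation of the coarse-grained spectrum on any power-law time scale.

### 4.1 A criterion in terms of spectral dimension

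Let $\mathcal N_\Sigma(\delta)$ be the least number of intervals of length $\delta$ covering a compact set $\Sigma$. The lower box dimension of $\Sigma$ is

$$D=\liminf_{\delta\to0}\frac{\log\mathcal N_\Sigma(\delta)}{\log(1/\delta)}.$$

**Theorem 2.** *Let $A=A_0+b$, where $A_0\ge0$ and its spectrum $\Sigma$ has lower box dimension $D$. If $2nD<1$, the lattice is frozen to order $n$ for all $b>0$ outside a set of Hausdorff dimension at most $2nD$. If $D=0$, it is frozen to all orders for all $b>0$ outside a set of Hausdorff dimension zero.*

*Proof.* Fix $m\le2n$ and signs $\sigma_i$, and let

$$F(b,\lambda)=\sum_{i=1}^m\sigma_i\sqrt{b+\lambda_i}.$$

Call $b$ exceptional if, for some such choice, $F(b,\lambda)=0$ at a point $\lambda\in\Sigma^m$ for which the signed measure $\sum_i\sigma_i\delta_{\lambda_i}$ is nonzero.

The derivative $\partial_b^kF$ is a nonzero multiple of $\sum_i\sigma_i(b+\lambda_i)^{1/2-k}$. Group equal values of $\lambda_i$. A Vandermonde determinant then shows that these derivatives cannot all vanish for $0\le k\le m-1$. Hence there is a $k\ge0$ with

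$$\partial_b^kF(b,\lambda)=0,\qquad\partial_b^{k+1}F(b,\lambda)\ne0 .$$

By the implicit function theorem, the set defined by these two conditions is covered by countably many Lipschitz graphs $b=\varphi(\lambda)$. The exceptional values of $b$ therefore lie in a countable union of Lipschitz images of subsets of $\Sigma^m$. Since $\Sigma^m$ is covered by $\mathcal N_\Sigma(\delta)^m$ cubes of side $\delta$, its Hausdorff dimension is at most $mD\le2nD$. The same bound holds for the exceptional set.

If $b$ is not exceptional, every resonance has zero signed measure, so (4) holds for every partition. Since $D<1$, the set $S$ contains no interval. Cutting it at points of its gaps gives arbitrarily small packets. For $D=0$, take the union of the exceptional sets over $n$. ∎

For example, let $A_0$ be $-\Delta$ plus the Fibonacci potential of amplitude $\lambda$. This operator has no eigenvalues [21], and $D\log\lambda\to\log(1+\sqrt2)$ as $\lambda\to\infty$ [22]. For large $\lambda$ and almost every pinning, the Fibonacci chain is therefore frozen to order

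$$n=(1+o(1))\,\frac{\log\lambda}{2\log(1+\sqrt2)} .$$

### 4.2 Arbitrarily weak modulations

Fix $b>0$ and $d\ge1$, and modulate the pinning of the ordered lattice:

$$A_v=b-\Delta+v(j_1)+\dots+v(j_d),\qquad w_j=1.\tag{18}$$

Let $\mathrm{LP}$ be the Banach space of limit-periodic sequences, that is, the closure of the periodic sequences in $\ell^\infty(\mathbb Z)$. Let $\mathcal U\subset\mathrm{LP}$ be the open ball $\|v\|_\infty<b/d$.

We use two facts about $-\Delta+v$ on $\ell^2(\mathbb Z)$, proved in [15, Theorems 1.5 and 1.6]. For a residual set of $v\in\mathrm{LP}$, the spectrum is purely singular continuous. For a dense set of $v\in\mathrm{LP}$, it has lower box dimension zero.

**Theorem 3.**

*(a) For every $n$ and $\epsilon>0$, the set $\mathcal O_{n,\epsilon}$ of $v\in\mathcal U$ admitting an $n$-nonresonant partition into packets of diameter less than $\epsilon$ is open and dense. It contains periodic $v$ of arbitrarily small norm, for which all modes are Bloch waves.*

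*(b) For a residual set of $v\in\mathcal U$, the operator $A_v$ has no eigenvalues and the lattice is frozen to all orders. In particular,*

$$T_{\rm eq}\gg g^{-\gamma}\qquad\text{for every }\gamma>0.\tag{19}$$

*Proof.* We first show openness. Given a partition with the stated properties, compactness bounds all the charged frequency sums away from zero. Condition (4) therefore also holds on small closed neighborhoods of the packets. These can be chosen disjoint and of diameter less than $\epsilon$. They contain the frequency spectrum of $A_{v'}$ whenever $v'$ is close enough to $v$.

For density, approximate any element of $\mathcal U$ by a $v\in\mathcal U$ whose one-dimensional spectrum $\Sigma_1$ has lower box dimension zero. The spectrum of $A_v$ is a translate of the $d$-fold sum of $\Sigma_1$. It is a Lipschitz image of $\Sigma_1^d$, so it also has lower box dimension zero, as observed in [23]. By Theorem 2, there are arbitrarily small $s$ for which $A_v+s=A_{v+s/d}$ is frozen to all orders. Thus $\mathcal O_{n,\epsilon}$ is dense.

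Periodic sequences are dense in $\mathrm{LP}$, so they are dense in the open set $\mathcal O_{n,\epsilon}$. This proves (a).

By Baire's theorem, $\bigcap_n\mathcal O_{n,1/n}$ is residual, and its elements are frozen to all orders. Intersect it with the residual set on which the one-dimensional spectrum is continuous. The spectral measures of $A_v$ for product vectors are convolutions of measures without atoms, so they have no atoms. Product vectors span a dense subspace, and hence $A_v$ has no eigenvalues. Equation (19) follows from Theorem 1(b). ∎

Taking $n>d+2$ in part (a) shows that the modulations obeying Eq. (1) form a nowhere dense subset of $\mathcal U$. Part (b) shows that superpolynomial thermalization, the behavior associated with the localized class, is generic in the closure of these Bloch lattices.

The finite order in part (a) is a true limit of this mechanism. If $S$ has positive Lebesgue measure, as it does for a Bloch lattice, then $S-S$ contains an interval around zero by Steinhaus's theorem. For any $\omega\in S$, the number $2\omega$ is then a finite sum of differences of frequencies. This is a resonance that changes the phonon number, so no partition is nonresonant to all orders.

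## 5 Conclusion and Discussion

In summary, the presence of extended modes does not determine the thermalization law of a pinned lattice. Bloch lattices arbitrarily close to the ordered $\phi^4$ lattice have arbitrarily large exponents. Their generic limits have no localized modes and thermalize more slowly than every power of $1/g$. For these limits, the unbounded growth of the exponent, which Ref. [10] leaves open for its second class, is a theorem. The bounds depend on the additive relations among the frequencies, and Theorem 2 controls those relations through the dimension of the spectrum.

The results have several limitations.

First, they are lower bounds. When the first packet-changing resonance has amplitude $g^n$, the golden rule suggests a relaxation time $g^{-2n}$ [8]. We do not prove that time scale, and we do not decide whether a nonzero thermalization threshold exists.

Second, the statements are asymptotic. The required smallness of $g$ depends on the lattice and may be severe for weak modulations. The results are compatible with an inverse-square regime at moderate $g$, and with faster redistribution inside a packet.

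Third, the ensembles (10) are small dressings of Gaussian random-phase states with positive energy in every mode. The proof does not cover fixed-amplitude initial data with exactly empty modes.

Finally, pinning is used throughout, and Theorem 3 modulates the pinning rather than the masses. Whether an unpinned FPUT chain without localized modes can thermalize more slowly than every power law remains open.
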